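\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,times}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Energy cascades by counting]{A counting proof of the energy cascade for NLS on $\T^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carles and Faou have shown that, for the cubic Schr\"odinger equation on the torus, a small datum with five Fourier modes excites arbitrarily high modes at explicit times. We give a short and self-contained proof of their theorem, which uses no approximate equation. Duhamel's formula is iterated $|j|^2$ times for the mode $j$. The terms which do not oscillate are then all equal, and it suffices to exhibit enough of them.
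\end{abstract}

\maketitle

\section{Introduction and main result}

This note concerns the Cauchy problem
\begin{equation}\label{eq:nls}
i\partial_t u+\Delta u=\lambda\eps|u|^2u\quad;\quad u(0,x)=1+2\cos x_1+2\cos x_2,
\end{equation}
where $x\in\T^d=(\mathbb R/2\pi\Z)^d$, $d\ge2$, $\lambda=\pm1$ and $\eps>0$. Multiplying $u$ by $\sqrt\eps$ turns it into the usual cubic equation with a small datum. We write
\[
u(t,x)=\sum_{j\in\Z^d}u_j(t)e^{ij\cdot x},
\]
and we work in the Wiener algebra $W$, whose norm is the $\ell^1$ norm of the Fourier coefficients. At $t=0$, these coefficients equal $1$ on the set
\[
J_0=\{(0,0),(\pm1,0),(0,\pm1)\}\times\{0_{\Z^{d-2}}\}
\]
and vanish elsewhere.

Resonances allow the cubic equation to move energy towards high frequencies. In the defocusing case on $\T^2$, solutions whose Sobolev norms grow by any given factor were constructed in \cite{CKSTT}, and the time needed was estimated in \cite{GK}. The recent preprint \cite{Chen} obtains norms which tend to infinity. In these works the datum is tailored to the transfer. Carles and Faou \cite{CF} fix instead the datum of \eqref{eq:nls}, and determine when each mode of the set
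\[
\Nc_*=\left\{2^p(a,b)\mid p=0,1,2,\dots,\ (a,b)\in\{-1,0,1\}^2\setminus\{(0,0)\}\right\}\times\{0_{\Z^{d-2}}\}
\]
becomes visible. Our purpose is to simplify the proof of their result \cite[Theorem~1.1]{CF}, which we obtain in the following form.

\begin{theorem}\label{theo:main}
Let $d\ge2$, $\lambda=\pm1$, and set $T=1/216$, $C_0=432$, $C=1944$. For every $\eps>0$, the problem \eqref{eq:nls} has exactly one solution $u\in C([0,T/\eps];W)$. For each $j\in\Nc_*$ there is $c_j\ne0$, independent of $\eps$, such that
\begin{equation}\label{eq:main}
\left|e^{it|j|^2}u_j(t)-c_j(\eps t)^{|j|^2-1}\right|\le(C_0\eps t)^{|j|^2}+C\eps,\qquad 0\le t\le T/\eps.
\end{equation}
Moreover, given $0<\gamma<1$, $\theta<1/4$ and $\alpha>0$, there is $\eps_1\in\,]0,1[$ with the following property. If $0<\eps\le\eps_1$, $j\in\Nc_*$ and $1<|j|<\alpha(\log\frac1\eps)^\theta$, then
\begin{equation}\label{eq:cascade}
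\tau_j:=\frac{2}{\eps^{1-\gamma/(|j|^2-1)}}\le\frac T\eps\quad\text{and}\quad|u_j(\tau_j)|\ge\eps^\gamma.
\end{equation}
\end{theorem}

\begin{remark}
In \cite{CF}, $\eps$ is small throughout and the lower bound in \eqref{eq:cascade} is $\eps^\gamma/4$. We have also corrected two slips in the statement. The time $\tau_j$ is not defined for $|j|=1$. The linear phase $e^{it|j|^2}$, present in \cite[Proposition~2.1]{CF}, is missing from \cite[Theorem~1.1]{CF}. It cannot be left out, since for $|j|=1$ we have $u_j(0)=1$ and $u_j(\pi)=-1+\mathcal O(\eps)$. It has no effect on $|u_j|$.
\end{remark}

The only earlier proof known to us is that of \cite{CF}. It solves an infinite resonant system, proves that the solution is analytic in time, and compares it with $u$ through the geometric optics theorem of \cite{CDS}. It then describes the resonances as rectangles, finds all the modes of each generation, shows that the points of $\Nc_*$ are created in only one way, and computes $c_j$. None of these steps is needed here. We use two facts instead:
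\begin{itemize}
\item When Duhamel's formula for \eqref{eq:nls} is iterated, each term is the integral of an exponential over a simplex. If the exponential oscillates in one variable, integrating in that variable saves a power of $t$. This accounts for the error $C\eps$.
\item A monotone quantity shows that the other terms first reach the mode $j$ at order $|j|^2-1$, and that at this order they are all equal. No cancellation is possible, so we do not have to find them all.
\end{itemize}

Expansions of this kind are classical: see \cite{Christ}, \cite{Oh} for the Wiener algebra, and \cite{GKO} for the ordered trees to which our histories correspond. The splitting of a point of $\Nc_*$ into two orthogonal ones, the resulting recursion (used here as an inequality) and the final computation of Section~\ref{sec:proof} come from \cite{CF}. What we add is the sign argument of Lemma~\ref{lem:sign}, and the observation that it can be applied directly to the exact solution.

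\section{An expansion of the exact solution}

A \emph{word} is a sequence $w=(k_0,\dots,k_{2n})$ of \emph{letters} in $\Z^d$, the positions being numbered from $0$. A \emph{splitting} of $w$ consists in choosing a position, and replacing the letter $p$ found there with three consecutive letters $k,\ell,m$ such that $k-\ell+m=p$. The positions of the other letters keep their parity. The \emph{sign} $\sigma$ of the splitting is $+1$ if the chosen position is even, and $-1$ if it is odd. Its \emph{frequency} is the integer
\[
\omega=\sigma\left(|p|^2-|k|^2+|\ell|^2-|m|^2\right).
\]

A \emph{history} of $j\in\Z^d$, of length $n\ge0$, is a sequence of $n$ successive splittings starting from the word $(j)$. We denote by $H_n(j)$ the set of these histories, and by $\sigma_h$ the product of the signs in $h\in H_n(j)$. A splitting can be undone once its position is known. Hence $h$ is determined by its final word and its list of positions, and the number of possible lists is
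\begin{equation}\label{eq:lists}
1\cdot3\cdots(2n-1)\le2^nn!.
\end{equation}
We call $h$ \emph{active} if all its frequencies vanish and all the letters of its final word lie in $J_0$. The active histories form a finite subset $A_n(j)$ of $H_n(j)$.

\begin{proposition}\label{prop:exp}
The problem \eqref{eq:nls} has exactly one solution $u\in C([0,T/\eps];W)$. For all $j\in\Z^d$, $N\ge1$ and $0\le t\le T/\eps$,
\[
\Bigg|e^{it|j|^2}u_j(t)-\sum_{n=0}^{N-1}\frac{(-i\lambda\eps t)^n}{n!}\sum_{h\in A_n(j)}\sigma_h\Bigg|\le(C_0\eps t)^N+C\eps.
\]
\end{proposition}

The proof occupies the rest of this section.

\subsection{Existence}
In terms of $v_p(t)=e^{it|p|^2}u_p(t)$, the equation reads
\begin{equation}\label{eq:v}
\dot v_p=-i\lambda\eps\sum_{k-\ell+m=p}e^{it(|p|^2-|k|^2+|\ell|^2-|m|^2)}\,v_k\overline v_\ell v_m.
\end{equation}
This is an ordinary differential equation in $\ell^1(\Z^d)$, with $\|v(0)\|_{\ell^1}=5$. Its right hand side is continuous in $t$. On the ball $\|v\|_{\ell^1}\le R$, it is bounded by $\eps R^3$ and has Lipschitz constant at most $3\eps R^2$. Since $5+6^3T=6$, the Cauchy--Lipschitz theorem gives a unique solution on $[0,T/\eps]$, and $\|v(t)\|_{\ell^1}\le6$ on this interval.

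\subsection{Iteration}
To a word $w=(k_0,\dots,k_{2n})$ we attach the monomial $v_w=v_{k_0}\overline v_{k_1}v_{k_2}\cdots v_{k_{2n}}$, in which the odd positions are conjugated. By \eqref{eq:v} and the Leibniz rule,
\begin{equation}\label{eq:duhamel}
v_w(t)=v_w(0)-i\lambda\eps\sum_{w\to w'}\sigma\int_0^te^{i\omega s}v_{w'}(s)\,\dd s,
\end{equation}
where the sum runs over the splittings of $w$. For $h\in H_n(j)$, let $\omega_1,\dots,\omega_n$ be its frequencies and $v_h$ the monomial of its final word. Summing over the final word for each list of positions, we get from \eqref{eq:lists}
\begin{equation}\label{eq:sum}
\sum_{h\in H_n(j)}|v_h(t)|\le2^nn!\,\|v(t)\|_{\ell^1}^{2n+1}\le6\cdot72^nn!,\qquad0\le t\le T/\eps.
\end{equation}
This bound allows us to exchange sums and integrals. Starting from $w=(j)$ and applying \eqref{eq:duhamel} $N$ times, we find
\begin{equation}\label{eq:exp}
v_j(t)=\sum_{n=0}^{N-1}(-i\lambda\eps)^n\sum_{h\in H_n(j)}\sigma_hv_h(0)I_h(t)+R_N(t),
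\end{equation}
where $I_h=1$ if $n=0$, and
\begin{align*}
I_h(t)&=\int_{t>t_1>\dots>t_n>0}e^{i(\omega_1t_1+\dots+\omega_nt_n)}\,\dd t_1\cdots\dd t_n,\\
R_N(t)&=(-i\lambda\eps)^N\int_{t>t_1>\dots>t_N>0}\ \sum_{h\in H_N(j)}\sigma_he^{i(\omega_1t_1+\dots+\omega_Nt_N)}v_h(t_N)\,\dd t_1\cdots\dd t_N.
\end{align*}
The last simplex has volume $t^N/N!$, so \eqref{eq:sum} yields
\[
|R_N(t)|\le6(72\eps t)^N\le(C_0\eps t)^N.
\]

\subsection{Oscillating terms}
Suppose that $h\in H_n(j)$ has a frequency $\omega_r\ne0$. In $I_h$, we integrate first in $t_r$. This variable runs over an interval, so the result has modulus at most $2/|\omega_r|\le2$. The other variables run over a simplex of volume $t^{n-1}/(n-1)!$, hence
\[
|I_h(t)|\le\frac{2t^{n-1}}{(n-1)!}.
\]
By \eqref{eq:sum}, and since $72\eps t\le1/3$, the total contribution of such histories to the double sum in \eqref{eq:exp} is at most
\[
\sum_{n\ge1}\eps^n\cdot6\cdot72^nn!\cdot\frac{2t^{n-1}}{(n-1)!}=864\,\eps\sum_{n\ge1}n(72\eps t)^{n-1}\le864\cdot\frac94\,\eps=C\eps.
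\]
If all the frequencies of $h$ vanish, then $I_h(t)=t^n/n!$, and $v_h(0)$ equals $1$ or $0$ according to whether $h$ is active or not. This proves Proposition~\ref{prop:exp}.

\section{A counting argument}

We now examine the shortest active histories.

\begin{lemma}\label{lem:sign}
If $h\in A_n(j)$, then $n\ge|j|^2-1$. In case of equality, $\sigma_h=1$.
\end{lemma}

\begin{proof}
For a word $w=(k_0,k_1,k_2,\dots)$, let $E(w)=|k_0|^2+|k_2|^2+\cdots$, the sum being taken over the even positions. A splitting $p\to(k,\ell,m)$ with zero frequency increases $E$ by exactly $|\ell|^2$. Indeed, at an even position the increase is $|k|^2+|m|^2-|p|^2=|\ell|^2$, while at an odd position, $\ell$ is the only one of the four letters to be counted in $E$. The final word $w$ of $h$ has $n+1$ even positions, and its letters have norm at most $1$. If $\ell_1,\dots,\ell_n$ are the middle letters of the splittings, we thus have
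\[
|j|^2+|\ell_1|^2+\dots+|\ell_n|^2=E(w)\le n+1,
\]
which is the first claim.

If $n=|j|^2-1$, then every $\ell_r$ is zero, and $w$ has no zero at an even position. A splitting at an odd position would create such a zero, namely its middle letter. All the later words, including $w$, would then have one too, because $p=\ell=0$ and $\omega=0$ force $k=m=0$. So all the splittings occur at even positions, and $\sigma_h=1$.
\end{proof}

For $j\ne0$, we call \emph{minimal} the active histories of $j$ of length $|j|^2-1$. We denote their number by $\nu_j$, and set $b_j=\nu_j/(|j|^2-1)!$.

\begin{lemma}\label{lem:count}
If $j\in\Nc_*$ and $N=|j|^2$, then $b_j\ge N2^{1-N}$.
\end{lemma}

\begin{proof}
We argue by induction on $N$. If $N=1$, the empty history is active and $b_j=1$. If $N>1$, then $j=k+m$ for two distinct points $k,m\in\Nc_*$ with $|k|^2=|m|^2=N/2$: up to quarter turns, this is one of the identities
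\[
(a,a)=(a,0)+(0,a),\qquad(2a,0)=(a,a)+(a,-a),\qquad a=2^p.
\]
Split $j$ into $(k,0,m)$ or $(m,0,k)$; both splittings have zero frequency. Leaving the central $0$ untouched, carry out a minimal history of $k$ on one side and a minimal history of $m$ on the other, interleaved in any way. Each has $q=N/2-1$ steps, so we get an active history of $j$ of length $2q+1=N-1$. Different choices give different histories, since the position of a splitting tells on which side it occurs. Therefore $\nu_j\ge2\binom{2q}{q}\nu_k\nu_m$, and
\[
b_j\ge\frac{2b_kb_m}{N-1}\ge\frac2N\left(N2^{-N/2}\right)^2=N2^{1-N}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

Existence and uniqueness are part of Proposition~\ref{prop:exp}. Let $j\in\Nc_*$, and apply this proposition with $N=|j|^2$. By Lemma~\ref{lem:sign}, the terms with $n<N-1$ vanish, and the signs in the term $n=N-1$ add up to $\nu_j$. This is \eqref{eq:main}, with
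\begin{equation}\label{eq:cj}
c_j=(-i\lambda)^{N-1}b_j.
\end{equation}
Lemma~\ref{lem:count} gives $|c_j|\ge N2^{1-N}>0$.

We turn to \eqref{eq:cascade}. Let $L=\log\frac1\eps>0$, assume $2\le N<\alpha^2L^{2\theta}$, and put $\eta=\eps^{\gamma/(N-1)}$, so that $\eps\tau_j=2\eta$. Then
\[
(2C_0)^N\eta\le\exp\left(\alpha^2L^{2\theta}\log(2C_0)-\gamma\alpha^{-2}L^{1-2\theta}\right).
\]
The right hand side does not depend on $j$, and tends to $0$ with $\eps$ because $\theta<1/4$. As $\gamma<1$, we may choose $\eps_1$ such that, for $\eps\le\eps_1$ and all these $j$,
\[
(2C_0)^N\eta\le\frac12\quad\text{and}\quad C\eps\le\frac{\eps^\gamma}2.
\]
In particular $\eps\tau_j\le(2C_0)^{-N}\le T$. We can thus use \eqref{eq:main} at $t=\tau_j$. Since $\eta^{N-1}=\eps^\gamma$, it gives
\[
|u_j(\tau_j)|\ge N2^{1-N}(2\eta)^{N-1}-(2C_0\eta)^N-C\eps\ge\left(N-\frac12-\frac12\right)\eps^\gamma\ge\eps^\gamma,
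\]
and the theorem is proved.\qed

\begin{remark}
The set $\Nc_*$ matters only in Lemma~\ref{lem:count}. The estimate \eqref{eq:main} holds for every $j\ne0$, with the possibly vanishing coefficient \eqref{eq:cj}. Interleaving as above shows that $c_{k+m}\ne0$ whenever $k\cdot m=0$ and $c_kc_m\ne0$. This covers modes outside $\Nc_*$, such as $(2,1)=(2,0)+(0,1)$.
\end{remark}

\end{document}
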